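\documentclass[a4paper,11pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\bl}{\mathsf b}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact rate of pathwise convergence in the lookdown construction of the Xi-Fleming-Viot process with mutation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the lookdown construction, the empirical measure $Z^n$ of the lowest $n$ levels converges almost surely, uniformly on bounded time intervals, to the $\Xi$-Fleming-Viot process $Z$. We determine the speed of this convergence, including the constant, for every measure $\Xi$.

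Let $\gamma_n$ be the rate of decrease of the number of blocks of the $\Xi$-coalescent when there are $n$ blocks, and let $L_n=\log(1+\gamma_n/n)+\log\log n$. We show that the uniform error for a test function $f$, divided by $\sqrt{2L_n/n}$, has as its upper limit the supremum over time of the standard deviation of $f$ under $Z_t$. We also identify all other almost sure limit points and the rate in probability, and we prove a Gaussian tail bound for finite $n$.

In the last part of the paper the rates are computed for the Kingman coalescent, the Beta coalescents and several coalescents with simultaneous collisions.
\end{abstract}

AMS subject classification. {\em Primary:} 60F15; 60G09; 60K35. {\em Secondary:} 60J90; 92D10.

\section{Introduction and main results}

\subsection{Motivation}

The lookdown constructions of Donnelly and Kurtz \cite{DK96,DK99} place Moran models of all sizes, together with their infinite population limit, on one probability space. Birkner, Blath, M\"ohle, Steinr\"ucken and Tams \cite{BBMST} gave such a construction for populations whose genealogy is a coalescent with simultaneous multiple collisions, or $\Xi$-coalescent \cite{MS01,S00}. Their main result, \cite[Theorem~1.1]{BBMST}, states that the empirical measures $Z^n$ of the lowest $n$ levels converge almost surely, as processes, to the $\Xi$-Fleming-Viot process $Z$. Gufler \cite{G18} later proved locally uniform convergence on the level of genealogies.

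These theorems do not say how far the path of $Z^n$ is from that of $Z$. At a fixed time the lowest $n$ levels are an independent sample from $Z_t$, so the error is of order $n^{-1/2}$. Reproduction keeps renewing this sample, and the largest error in a time interval depends on how fast it does so. Our aim is to find this largest error exactly, without any regularity assumption on $\Xi$.

\subsection{Lookdown models}\label{sec:model}

Let $\Delta=\{\zeta:\zeta_1\ge\zeta_2\ge\dots\ge0,\ \sum_i\zeta_i\le1\}$, and write $|\zeta|=\sum_i\zeta_i$, $(\zeta,\zeta)=\sum_i\zeta_i^2$ and $[n]=\{1,\dots,n\}$. The {\em paintbox} of $\zeta$ is the following random partition of $\N$. Each integer independently receives colour $k$ with probability $\zeta_k$, and no colour with probability $1-|\zeta|$. Integers of one colour form a block, and uncoloured integers are singletons.

Fix a finite non-zero measure $\Xi=a\delta_{\mathbf 0}+\Xi_0$ on $\Delta$, where $\Xi_0(\{\mathbf 0\})=0$. A reproduction {\em event} consists of a time and a partition of $\N$. There are two independent sources of events. For each pair $i<j$, the partition whose only non-singleton block is $\{i,j\}$ occurs at rate $a$. In addition, each point $(t_k,\zeta^k)$ of a Poisson process with intensity $dt\,\Xi_0(d\zeta)/(\zeta,\zeta)$ yields an event at time $t_k$, with an independent paintbox of $\zeta^k$.

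A {\em lookdown rule} assigns to each partition $\pi$, measurably, a map $\alpha=\alpha_\pi:\N\to\N$ such that
\begin{equation}\label{rule}
\alpha(i)\le i,\qquad \alpha(i)=\alpha(j)\iff i\text{ and }j\text{ are in the same block of }\pi .
\end{equation}
In the rule of \cite{BBMST}, each non-singleton block is mapped to its minimum, and the singletons are mapped, in order, to the lowest levels which are not such minima. Other rules map the $k$-th block, in the order of least elements, to $k$ \cite{DK99,G18}, or each block to its minimum \cite{DK96}. We fix an arbitrary rule.

The type space $E$ is compact and metric, and mutation is described by a time-homogeneous c\`adl\`ag Markov process $\xi$ on $E$. The particle system $X=(X_1,X_2,\dots)$ starts from an exchangeable sequence which is independent of the events. Call an event {\em visible on $[m]$} if two elements of $[m]$ share a block. These events occur at a finite rate, and by \eqref{rule} all other events act on $[m]$ as the identity. Between visible events, $X_1,\dots,X_m$ move as independent copies of $\xi$. At a visible event, the vector $(x_i)_{i\le m}$ that has been reached is replaced by $(x_{\alpha(i)})_{i\le m}$. This is consistent in $m$. We put
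\[
Z^n_t:=\frac1n\sum_{i=1}^n\delta_{X_i(t)}.
\]

We use Borel functions $f:E\to[0,1]$ for which there are $K\ge1$ and $\beta\in(0,1]$ with
\begin{equation}\label{M}
\sup_{x\in E}\E_x\Big[\sup_{u\le h}|f(\xi_u)-f(x)|\Big]\le Kh^\beta,\qquad h>0.
\end{equation}
We work in either of two settings.
\begin{itemize}
\item[(I)] As in \cite{BBMST}, $\xi$ has a bounded generator $Bf(x)=r\int(f(y)-f(x))\,q(x,dy)$. Then {\em every} Borel function $f:E\to[0,1]$ satisfies \eqref{M}, with $K=r\vee1$ and $\beta=1$, and is called {\em admissible}.
\item[(II)] The process $\xi$ is general. Continuous functions $f:E\to[0,1]$ satisfying \eqref{M} are called {\em admissible}, and we assume that they separate points. An example is Brownian motion on a torus, with Lipschitz functions.
\end{itemize}
Products of admissible functions are admissible. The normalisation $0\le f\le1$ is only for convenience.

\subsection{The turnover rate}

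The measure $\Xi$ enters the rate of convergence through
\begin{equation}\label{rho}
\rho(n):=an+\int_\Delta\sum_i\min(\zeta_i,n\zeta_i^2)\,\frac{\Xi_0(d\zeta)}{(\zeta,\zeta)} .
\end{equation}
Clearly $\rho(n)$ is non-decreasing, $\rho(n)/n$ is non-increasing, and $0<\rho(n)\le n\,\Xi(\Delta)$. The sequence $\rho$ is bounded if and only if $a=0$ and $\int|\zeta|\,\Xi_0(d\zeta)/(\zeta,\zeta)<\infty$, that is, if and only if the coalescent has dust \cite[Proposition~30]{S00}. By \eqref{gamma} below, $\rho(n)$ is within a factor $8$ of $\gamma_n/n$, where $\gamma_n$ is the rate of decrease of the number of blocks. It is thus, up to a constant, the birth rate per level among the lowest $n$ levels. For $n\ge3$ put
\[
\ell_n:=\log(1+\rho(n)),\qquad L_n:=\ell_n+\log\log n,\qquad \lambda:=\liminf_{n\to\infty}\frac{\ell_n}{L_n}\in[0,1].
\]
Replacing $\rho(n)$ by $\gamma_n/n$ changes $\ell_n$ and $L_n$ only by bounded amounts.

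\subsection{Results}

The first result is a quantitative form of \cite[Theorem~1.1]{BBMST}.

\begin{theorem}\label{conc}
Almost surely, $Z^n$ converges locally uniformly in time to a c\`adl\`ag process $Z$ with values in the probability measures on $E$, equipped with the weak topology. For admissible $f$ there is a constant $C$, depending only on $K$ and $\beta$, such that for all $n\ge1$, $T>0$ and $x\ge1$,
\[
\P\Big\{\sup_{j\ge n}\,\sup_{t\le T}|\ip f{Z^j_t-Z_t}|>C\sqrt{x/n}\Big\}\le C\big(1+T+T\rho(n)\big)e^{-x}.
\]
\end{theorem}

In setting (I), and for the rule of \cite{BBMST}, $Z$ is by definition the $(\Xi,B)$-Fleming-Viot process. Fix $T>0$ and put
\[
D_n(f):=\sup_{t<T}|\ip f{Z^n_t-Z_t}|,\qquad
\sigma_t(f):=\sqrt{\ip{f^2}{Z_t}-\ip f{Z_t}^2},\qquad
\sigma(f):=\sup_{t<T}\sigma_t(f).
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $\Xi$ be arbitrary and let $f$ be admissible.

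a) Almost surely,
\[
\limsup_{n\to\infty}\sqrt{\frac n{2L_n}}\,D_n(f)=\sigma(f),\qquad
\liminf_{n\to\infty}\sqrt{\frac n{2L_n}}\,D_n(f)=\sqrt\lambda\,\sigma(f),
\]
and every number between these two is a limit point.

b) If $\rho$ is unbounded, then $\sqrt{n/(2\ell_n)}\,D_n(f)\to\sigma(f)$ in probability. If $\rho$ is bounded, then the sequence $\sqrt n\,D_n(f)$ is tight.
\end{theorem}

Thus, unless $\sigma(f)=0$ almost surely, the rate $n^{-1/2}$ holds uniformly in time, in the sense of tightness, exactly when there is dust. The theorem carries over to the metric on measures used in \cite{BBMST}.

\begin{corollary}\label{metric}
Let $f_1,f_2,\dots$ be admissible with common constants $K,\beta$, which is automatic in setting (I), and let $d(\mu,\nu):=\sum_k2^{-k}|\ip{f_k}{\mu-\nu}|$. Then Theorem~\ref{main} holds with $D_n(f)$ replaced by $\sup_{t<T}d(Z^n_t,Z_t)$, and with $\sigma(f)$ replaced by the supremum of $\sigma(g)$ over all $g=\sum_k\pm2^{-k}f_k$.
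\end{corollary}

\begin{remark}
1) The closest earlier results are the convergence theorems of \cite{DK99}, \cite{BBMST} and \cite[Sections~3 and~7]{G18}. They do not identify the order of the error, and we know of no earlier sharp rate, even in the Kingman case. Our results concern the lookdown coupling. We make no claim about other couplings of $Z^n$ and $Z$.

2) From \cite{DK99,BBMST} we take the idea of cutting time according to a clock driven by the family sizes. The number of births on the lowest levels is also used there and in \cite{G18}. The clock in \cite[Section~3]{BBMST} (arXiv version) has jumps $|\zeta^k|^2$, so it is finite only if $\int|\zeta|^2\,\Xi_0(d\zeta)/(\zeta,\zeta)<\infty$. Our clock \eqref{clock} depends on the number of levels and is always finite.

3) Heuristically, the errors come from about $1+\rho(n)$ nearly independent times and about $\log n$ nearly independent scales of levels, and $L_n$ is the logarithm of the product. The form of the result parallels the theorems of Cs\"org\H o and R\'ev\'esz \cite{CR79} and of Book and Shore \cite{BS78} on the increments of Brownian motion.

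4) For the lower bound we condition on the genealogy, which turns the errors into linear forms in independent types. Lemma~\ref{JL} is a version of the norm preservation property of random hashing (see \cite{W09}). Lemma~\ref{sud} is a Sudakov-type bound, proved by combining a second moment estimate with concentration, a device that goes back to Frieze \cite{F90}.
\end{remark}

The paper is organised as follows. Section~\ref{sec:exch} collects facts about exchangeability and the coalescent. Section~\ref{sec:upper} contains the proof of Theorem~\ref{conc} and the sharp upper bound. The matching lower bound is obtained in Section~\ref{sec:lower}. Theorem~\ref{main} and its corollary are deduced in Section~\ref{sec:proof}, and Section~\ref{sec:ex} gives examples. Throughout, $f$ is admissible, and we often omit it from the notation.

\section{Exchangeability and ancestral partitions}\label{sec:exch}

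\subsection{Ancestral maps}

For $s\le t$ let $A_{s,t}(i)$ be the level at time $s$ of the ancestor of level $i$ at time $t$. The map $A_{s,t}$ is the composition of the maps $\alpha$ of the events in $(s,t]$. Thus $A_{s,t}(i)\le i$ and $A_{s,u}=A_{s,t}\circ A_{t,u}$. Let $\Pi_{s,t}$ be the partition of $\N$ into the level sets of $A_{s,t}$. The restriction of a paintbox to any set of levels is again a paintbox. Hence, for every rule, $(\Pi_{t-h,t})_{0\le h\le t}$ is a $\Xi$-coalescent, in the Poisson construction of \cite{S00}.

Let $\D$ be the $\sigma$-field generated by the points $(t_k,\zeta^k)$, without the colours, and let $\P_\D$ denote conditional probability given $\D$. Part a) of the next lemma is known in setting (I) \cite[Section~2]{BBMST}. See \cite{GOS} for a general study of maps which preserve exchangeability.

\begin{lemma}\label{exch}
Let $s\le t$ be finite $\D$-measurable times. Under $\P_\D$ the following holds.

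a) $X(s)$ is exchangeable and independent of the events after time $s$. In particular, $Z_s:=\lim_nZ^n_s$ exists almost surely, and given $Z_s$ the $X_i(s)$ are i.i.d.\ with law $Z_s$.

b) The joint law of $Z_s$, $\Pi_{s,t}$ and $\big(X_{A_{s,t}(i)}(s),X_i(t)\big)_{i\in\N}$ is invariant under finite permutations of the levels at time $t$.
\end{lemma}

\begin{proof}
The independence holds by construction. Fix $m$ and condition also on the times of the events visible on $[m]$. The partitions of these events remain independent. Their restrictions to $[m]$ are exchangeable, because visibility is a symmetric condition.

Let $x\in E^m$ be exchangeable and independent of such a partition $\pi$. By \eqref{rule}, the vector $(x_{\alpha(i)})_{i\le m}$ attaches distinct coordinates of $x$ to the blocks of $\pi|_{[m]}$. Its law given $\pi$ therefore depends only on $\pi|_{[m]}$, and permuting its coordinates has the same effect on this law as permuting $\pi|_{[m]}$. So this vector is exchangeable. Mutation also preserves exchangeability, and a) follows by induction over the visible events.

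For b), give level $i$ at time $s$ the label $(Z_s,X_i(s),V_i)$, where the $V_i$ are independent and uniform on $[0,1]$. Let labels be inherited without mutation, and repeat the argument. The partition $\Pi_{s,t}$ can be read off from the labels at time $t$.
\end{proof}

We use Bernstein's inequality in the following form. If $Y_i$ are independent and centred, $|Y_i|\le b$ and $\sum\E Y_i^2\le v$, then
\begin{equation}\label{bern}
\P\Big\{\Big|\sum Y_i\Big|>\sqrt{2vx}+bx/2\Big\}\le2e^{-x}.
\end{equation}
Moment generating functions for sampling without replacement are bounded by those for sampling with replacement \cite[Theorem~4]{H63}. Hence, if $z\in[-1,1]^m$ is exchangeable, $\bar z=m^{-1}\sum z_i$ and $I\subset[m]$, then
\begin{equation}\label{srs}
\P\Big\{\Big|\sum_{i\in I}(z_i-\bar z)\Big|>\Big(\frac{2x|I|}m\sum_{i\le m}z_i^2\Big)^{1/2}+x\Big\}\le2e^{-x}.
\end{equation}

\subsection{Two estimates for the coalescent}

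With $n\ge2$ blocks present, the number of blocks has drift $-\gamma_n$, where
\[
\gamma_n=a\binom n2+\int_\Delta\sum_i\big(n\zeta_i-1+(1-\zeta_i)^n\big)\frac{\Xi_0(d\zeta)}{(\zeta,\zeta)}.
\]
We have $np-1+(1-p)^n=p\sum_{i=0}^{n-1}(1-(1-p)^i)\le\min(np,n^2p^2)$. Keeping only the terms with $i\ge n/2$ gives the lower bound $\frac{np}3(1-e^{-np/2})\ge\frac18\min(np,n^2p^2)$. Therefore
\begin{equation}\label{gamma}
n\rho(n)/8\le\gamma_n\le n\rho(n).
\end{equation}

By Kingman's theorem, an exchangeable partition $\Pi$ is, given its ranked block frequencies $p\in\Delta$, a paintbox of $p$. Write $p_1(\Pi)$ for the largest frequency. Let $q_k(\Pi):=1-\sum_{i:\,p_i\ge1/k}p_i$ be the total mass of the blocks of frequency less than $1/k$, singletons included.

\begin{lemma}\label{coal}
For $\eta>0$ and integers $k\ge k'\ge1$,
\[
\P\{p_1(\Pi_{0,h})>\eta\}\le\Xi(\Delta)\,h\,\eta^{-2},\qquad
\E\, q_k(\Pi_{0,h})\le e\Big(\frac{k'}k+e^{-h\rho(k')/8}\Big).
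\]
\end{lemma}

\begin{proof}
Two given lineages merge at rate $\Xi(\Delta)$, so $\E\sum p_i^2\le\Xi(\Delta)h$. This proves the first bound.

Let $\mathcal N_h$ be the number of blocks at time $h$ of the coalescent restricted to $[k]$. By \eqref{gamma}, the generator of $\mathcal N$ maps $g(j)=j\1_{\{j>k'\}}$ to a function bounded above by $-\rho(k')g/8$. Thus $\E\mathcal N_h\le k'+ke^{-h\rho(k')/8}$. On the other hand, a given element of $[k]$ is alone in its block within $[k]$ with probability at least $(1-1/k)^{k-1}\E q_k\ge\E q_k/e$. Thus $\E\mathcal N_h\ge k\,\E q_k/e$.
\end{proof}

\section{Pathwise convergence: Proof of Theorem~\ref{conc}}\label{sec:upper}

In this section $C$ denotes constants depending only on $K$ and $\beta$. Fix $m\ge2$. We compare the lowest $j$ levels with the lowest $m$ levels through
\[
R_j(t):=\sum_{i\le j}f(X_i(t))-\frac jm\sum_{i\le m}f(X_i(t)),\qquad0\le j\le m.
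\]
Time is measured by the strictly increasing, c\`adl\`ag, $\D$-measurable clock
\begin{equation}\label{clock}
U(t):=(1+am)t+\sum_{t_k\le t}\sum_i\min\big(\zeta^k_i,m(\zeta^k_i)^2\big),\qquad \E\, U(T)=(1+\rho(m))T .
\end{equation}

\subsection{Increments in time}

\begin{lemma}\label{incr}
Let $s<s'$ be $\D$-measurable times, $0<\delta\le1$ and $x\ge1$.

a) On $\{U(s')-U(s)\le\delta\}$ we have, for every $j$,
\[
\P_\D\big\{|R_j(s')-R_j(s)|>C(\sqrt{m\delta^\beta x}+x)\big\}\le5e^{-x}.
\]

b) On $\{U(s'-)-U(s)\le\delta\}$ we have
\[
\P_\D\Big\{\sup_{s\le t<s'}\max_j|R_j(t)-R_j(s)|>C(m\delta^\beta+x)\Big\}\le e^{-x}.
\]
\end{lemma}

\begin{proof}
Let $J=(s,s']$ in case a) and $J=(s,s')$ in case b). The length of $J$ is at most $\delta$.

{\em Births.} Let $\Gamma$ be the sum of $m-|\alpha([m])|$ over the events in $J$. A paintbox of $\zeta$ contributes $\sum_i(N_i-1)_+$, where $N_i$ is the number of elements of $[m]$ with colour $i$. If $N$ is binomial$(m,p)$, then $\E2^{(N-1)_+}\le e^{mp}$. Since $2^{(N-1)_+}\le2^N-N$, we also have $\E2^{(N-1)_+}\le e^{mp}-mp\le1+m^2p^2$ when $mp\le1$. Multinomial counts are negatively associated \cite{JP83}, so the expectation of a product of non-negative increasing functions of the $N_i$ is at most the product of the expectations. Hence
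\[
\E\,2^{\sum_i(N_i-1)_+}\le\exp\Big(m\sum_i\min(\zeta_i,m\zeta_i^2)\Big).
\]
The binary events contribute a Poisson variable with mean $a\binom m2|J|$. By independence and \eqref{clock}, $\E[2^\Gamma\mid\D]\le e^{m\delta}$.

{\em Mutations.} Start a line at each level $l\le m$ at time $s$. At an event, a line at level $i$ moves to $\min\alpha^{-1}(i)$ if this level exists and is at most $m$. Otherwise it is terminated. The lines occupy distinct levels, and at most $\Gamma$ of them are terminated during $J$. Let $\varphi_l^*$ be the supremum, along line $l$ during $J$, of the distance of the value of $f$ from $f(X_l(s))$. Given the events and $X(s)$, the $\varphi_l^*\in[0,1]$ are independent, with means at most $K\delta^\beta$. Put $G:=\Gamma+\sum_l\varphi^*_l$. As $2^z\le1+z$ on $[0,1]$, we get $\E[2^G\mid\D]\le\exp(2Km\delta^\beta)$, and so
\begin{equation}\label{G}
\P_\D\{G>3Km\delta^\beta+2x\}\le e^{-x}.
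\end{equation}
For $t\in J$ write $A=A_{s,t}$. By the definitions of $\Gamma$ and of the lines,
\begin{equation}\label{cG}
c:=m-|A([m])|\le G,\qquad\sum_{i\le m}|f(X_i(t))-f(X_{A(i)}(s))|\le G.
\end{equation}

{\em Decomposition.} Let $\mathcal S$ be the set of singletons of $\Pi_{s,t}|_{[m]}$, so that $m-|\mathcal S|\le2c$. Put $w_i=\1_{\{i\le j\}}-j/m$, $y_l=f(X_l(s))-\ip f{Z_s}$ and
\[
z_i:=f(X_i(t))-\ip f{Z_s}-\1_{\{i\in\mathcal S\}}\,y_{A(i)}\in[-1,1].
\]
Since $\sum w_i=0$,
\begin{equation}\label{dec}
R_j(t)-R_j(s)=\sum_{i\le j}(z_i-\bar z)+\sum_{l\le m}u_ly_l,\qquad u_l:=\sum_{i\in\mathcal S:\,A(i)=l}w_i-w_l\in[-1,1].
\end{equation}
By \eqref{cG}, $\sum|z_i|\le3G$.

Next, at most $3c$ of the $u_l$ are non-zero. Indeed, at most $2c$ levels $l\le m$ lie outside $A(\mathcal S)$. If $l=A(i)$ with $i\in\mathcal S$, then $u_l\ne0$ forces $l\le j<i$, and hence $l\in[j]\setminus A([j])$. This set has at most $c$ elements, because $|A([m])|\le|A([j])|+m-j$.

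The first sum in \eqref{dec} equals $\sum w_iz_i$. So $|R_j(t)-R_j(s)|\le6G$ for all $t\in J$ and all $j$, and b) follows from \eqref{G}.

For a), take $t=s'$. By Lemma~\ref{exch} b), the vector $z$ is exchangeable, and \eqref{srs} applies to the first sum in \eqref{dec}. Given $Z_s$ and the events in $J$, the $y_l$ are independent and centred, and \eqref{bern} applies to the second sum. Each sum is thus at most $\sqrt{6Gx}+x$ in absolute value, except with probability $2e^{-x}$. Now use \eqref{G}.
\end{proof}

\subsection{Chaining}

For $q\ge0$, the $q$-th time grid consists of the times $\inf\{t:U(t)\ge k2^{-q}\}$, $k\ge0$. The $q$-th level grid consists of the integers $\lfloor km2^{-q}\rfloor$, $0\le k\le2^q$. Both families of grids are nested. Let $t^{[q]}$ and $j^{[q]}$ be the largest grid points not exceeding $t$ and $j$. Then
\[
U(t)-U(t^{[q]})\le2^{-q},\qquad j-j^{[q]}\le m2^{-q}.
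\]
There are at most $2\cdot4^q(1+U(T))$ pairs of grid points with time coordinate in $[0,T]$.

\begin{lemma}\label{chain}
There is a sequence $\eps_q\to0$, depending only on $K$ and $\beta$, such that for all $q_0\ge0$ and $x\ge1$, with probability at least $1-C(1+T+T\rho(m))e^{-x}$,
\[
\sup_{t\le T}\max_{j\le m}\big|R_j(t)-R_{j^{[q_0]}}(t^{[q_0]})\big|\le\eps_{q_0}\sqrt{mx}+C(x+q_0+\log m).
\]
\end{lemma}

\begin{proof}
Put $x_q=x+2q$, and let $q_1$ be the least $q\ge q_0$ with $m2^{-\beta q}\le x_q$. Then $q_1\le q_0+C\log m$.

Let $q_0<q\le q_1$, so that $x_q\le3x_{q-1}\le3m2^{-\beta(q-1)}$. For a pair $(t,j)$ of points of the $q$-th grids, bound $R_j(t)-R_{j^{[q-1]}}(t)$ by \eqref{srs}, and $R_{j^{[q-1]}}(t)-R_{j^{[q-1]}}(t^{[q-1]})$ by Lemma~\ref{incr} a). This gives
\[
\big|R_j(t)-R_{j^{[q-1]}}(t^{[q-1]})\big|\le C\sqrt{m2^{-\beta q}x_q},
\]
except with $\P_\D$-probability $7e^{-x_q}$. Summing over $q$, we get at most $\eps_{q_0}\sqrt{mx}$, where $\eps_{q_0}:=C\sum_{q>q_0}2^{-\beta q/2}\sqrt{1+2q}$.

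It remains to pass from the $q_1$-th grids to all $(t,j)$. We have $|R_j-R_{j^{[q_1]}}|\le m2^{-q_1}\le x_{q_1}$. By Lemma~\ref{incr} b), on each interval of the $q_1$-th time grid, $\max_j|R_j(t)-R_j(t^{[q_1]})|\le Cx_{q_1}$, except with $\P_\D$-probability $e^{-x_{q_1}}$.

The exceptional events have total $\P_\D$-probability at most $C(1+U(T))\sum_q4^qe^{-x-2q}$. Take expectations and use \eqref{clock}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conc}]
Take $q_0=0$ in Lemma~\ref{chain}. We have $j^{[0]}\in\{0,m\}$, $R_0=R_m=0$ and $|R_j|\le m$. Hence, for all $x\ge1$,
\[
\P\Big\{\sup_{t\le T}\max_j|R_j(t)|>C\sqrt{mx}\Big\}\le C(1+T+T\rho(m))e^{-x}.
\]
Apply this with $m_k=2^kn$ and $x+k$, for $k\ge1$. Since $\rho(m_k)\le2^k\rho(n)$, with probability at least $1-C(1+T+T\rho(n))e^{-x}$ we have
\[
\sup_{t\le T}|\ip f{Z^j_t-Z^{m_k}_t}|\le C\sqrt{(x+k)2^{-k}/n}\qquad\text{for all }k\ge1,\ m_{k-1}\le j\le m_k .
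\]
The right side is summable in $k$. Letting $x\to\infty$ shows that $\ip f{Z^j_t}$ converges almost surely, locally uniformly, to a c\`adl\`ag process $z_t(f)$. Summing over $k$ gives the asserted inequality with $z_t(f)$ in place of $\ip f{Z_t}$.

By the Stone-Weierstrass theorem, countably many continuous admissible functions span a dense subspace of $C(E)$. As $E$ is compact, $Z^n$ converges locally uniformly to a c\`adl\`ag measure-valued process $Z$, and $z_t(f)=\ip f{Z_t}$ for continuous $f$.

Finally, in setting (I), consider the class of admissible $f$ for which almost surely $z_t(f)=\ip f{Z_t}$ for all $t$. Let $f_k\to f$ pointwise, with all $f_k$ in this class. The lowest $n$ levels carry only finitely many types during $[0,T]$, so $\sup_{t\le T}|\ip{f_k-f}{Z^n_t}|\to0$ for each $n$. The inequality just proved is uniform in the function, and so $\sup_{t\le T}|z_t(f_k)-z_t(f)|\to0$ in probability. Also $\ip{f_k}{Z_t}\to\ip f{Z_t}$ for every $t$. The class is therefore closed under pointwise limits, and it contains all Borel functions $E\to[0,1]$.
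\end{proof}

In particular $t\mapsto\sigma_t$ is c\`adl\`ag. Note also that $\sigma\le1/2$.

\subsection{The sharp upper bound}

Put $S_0=0$ and $S_j(t):=j\ip f{Z^j_t-Z_t}$.

\begin{proposition}\label{upper}
For $\eps>0$ there is $C_\eps$, depending also on $T$, such that for all large $n$ and all $1\le x\le\sqrt n$, with probability at least $1-C_\eps(1+\rho(n))e^{-x}$,
\begin{equation}\label{up}
\sup_{t<T}|S_j(t)-S_i(t)|\le\big(\sigma\sqrt{j-i}+\eps\sqrt n\big)\sqrt{2x}\qquad\text{for all }0\le i<j\le n .
\end{equation}
Moreover, almost surely, \eqref{up} holds with $x=L_n$ for all large $n$.
\end{proposition}

\begin{proof}
Let $m=\theta n$, where the integers $\theta\ge2$ and $q$ are chosen below. We have $S_j=R_j+j\ip f{Z^m-Z}$. By Theorem~\ref{conc} and Lemma~\ref{chain}, outside an event of the permitted probability, for all $j\le n$ and $t<T$,
\[
\big|S_j(t)-S_{j^{[q]}}(t^{[q]})\big|\le\big(C\theta^{-1/2}+\eps_q\theta^{1/2}\big)\sqrt{nx}+C(x+q+\log m).
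\]
For a grid time $\tau<T$ and grid levels $i'\le j'$, Lemma~\ref{exch} a) and \eqref{bern} give
\[
|S_{j'}(\tau)-S_{i'}(\tau)|\le\sigma_\tau\sqrt{2(j'-i')x}+x,
\]
except with probability $2e^{-x}$. The expected number of such triples is at most a constant, depending on $q,\theta,T$, times $1+\rho(n)$. Also $\sigma_\tau\le\sigma$ and $j^{[q]}-i^{[q]}\le j-i+2^{-q}\theta n$. Choosing first $\theta$, then $q$, and then $n$ large proves \eqref{up}.

Now take $n=2^k$ and $x=(1+\eps)L_n$. The exceptional probabilities are $O(k^{-1-\eps})$, hence summable. Since $L_{2n}/L_n\to1$ and $\eps$ is arbitrary, the last assertion follows.
\end{proof}

\section{The lower bound}\label{sec:lower}

For a finitely supported $w\in\R^\N$ and $\bl\subset\N$ write $w(\bl)=\sum_{i\in\bl}w_i$. For a map $A:\N\to\N$ define $Aw$ by $(Aw)_l=w(A^{-1}(l))$. The Euclidean norm and inner product are denoted by $\|\cdot\|$ and $v\cdot w$.

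\subsection{Two auxiliary lemmas}

\begin{lemma}\label{JL}
Let $\eta>0$ be smaller than a suitable absolute constant, and let $\Pi$ be a paintbox of $p$ with $p_1\le\eta$. Let $w$ be finitely supported with $\sum w_i=0$, $\|w\|\le1$ and $\|w\|_\infty\le\eta$. Fix $k\in\N$. With probability at least $1-\exp(-\eta^{-1/5})$,
\[
\max_{\bl\in\Pi}|w(\bl)|\le\eta^{1/4},\qquad
\Big|\sum_{\bl\in\Pi}w(\bl)^2-\|w\|^2\Big|\le\eta^{1/4},\qquad
\Big|\sum_{\bl\text{ small}}w(\bl)^2-q_k(\Pi)\|w\|^2\Big|\le\eta^{1/4},
\]
where a block is called small if its frequency is less than $1/k$.
\end{lemma}

\begin{proof}
Let $c_i$ be the colour of $i$. As $\sum w_i=0$, the block of colour $l$ has weight $Y_l=\sum_iw_i(\1_{\{c_i=l\}}-p_l)$. With $b=\eta^{-1/2}$, the inequality $e^z\le1+z+z^2$ for $|z|\le1$ gives $\E e^{\pm bY_l}\le e^{b^2p_l}\le1+2b^2p_l$. Hence $\E\sum_l(\cosh(bY_l)-1)\le2/\eta$, and
\[
\P\Big\{\max_l|Y_l|>\eta^{1/4}\Big\}\le\frac2{\eta(\cosh(\eta^{-1/4})-1)}.
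\]
Singletons have weight at most $\eta$ in absolute value.

We treat the other two bounds together. Let $\mathcal C$ be a set of colours, and let $q=1-\sum_{l\notin\mathcal C}p_l$. Take orthonormal vectors $e_l$, $l\in\mathcal C$, and $e_i'$, $i\in\N$. Put $g_i=e_{c_i}$ if $c_i\in\mathcal C$, $g_i=e'_i$ if $i$ is uncoloured, and $g_i=0$ otherwise. Let
\[
\bar p=\sum_{l\in\mathcal C}p_le_l,\qquad H_j=\sum_{i\le j}w_i(g_i-\bar p).
\]
For large $j$, $\|H_j\|^2$ is the sum of $w(\bl)^2$ over the singletons and the blocks with colour in $\mathcal C$. Now
\[
\|H_j\|^2=\sum_{i\le j}w_i^2\|g_i-\bar p\|^2+\mathcal M_j,\qquad \mathcal M_j:=2\sum_{i\le j}w_i\,(g_i-\bar p)\cdot H_{i-1}.
\]
Here $\|g_i-\bar p\|^2$ differs from $\1_{\{g_i\ne0\}}$ by at most $2\eta$. By \eqref{bern},
\[
\Big|\sum_iw_i^2\big(\1_{\{g_i\ne0\}}-q\big)\Big|\le\eta^{1/4}/4,
\]
except with probability $2e^{-1/\eta}$.

The process $\mathcal M$ is a martingale, because $H_{i-1}$ is orthogonal to $e_i'$. Stop it when $|\mathcal M_j|$ first exceeds $\eta^{1/4}/2$. Before this time $\|H_j\|\le2$. So the stopped martingale has increments bounded by $8\eta$, and its $i$-th increment has conditional variance at most $4w_i^2\sum_lp_l(e_l\cdot H_{i-1})^2\le16\eta w_i^2$. Freedman's inequality \cite{F75} states that a martingale started at $0$, with increments bounded by $b'$ and total conditional variance at most $v$, reaches absolute value $u$ with probability at most $2\exp(-u^2/(2v+2b'u))$. Stopping therefore has probability at most $2\exp(-c\eta^{-1/2})$, with an absolute constant $c>0$.

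Apply this with $\mathcal C$ the set of all colours, and with $\mathcal C=\{l:p_l<1/k\}$. For small $\eta$ the exceptional probabilities add up to less than $\exp(-\eta^{-1/5})$.
\end{proof}

The next lemma uses two classical inequalities.
\begin{itemize}
\item {\em Kolmogorov's lower bound} \cite[Lemma~8.1]{LT91}. For a sum $Y$ of independent centred variables bounded by $b$, with total variance $v$, we have $\P\{Y\ge u\}\ge\exp(-(1+o(1))u^2/2v)$, uniformly as $u^2/v\to\infty$ and $ub/v\to0$.
\item {\em Talagrand's inequality} \cite[Theorem~6.6]{T96}. A convex, $\Lambda$-Lipschitz function of independent variables in $[-1,1]$ deviates from its median by $u$ or more with probability at most $4\exp(-u^2/16\Lambda^2)$.
\end{itemize}

\begin{lemma}\label{sud}
Let $\sigma_0,Q>0$ and $\eps\in(0,1)$. There are $\delta>0$ and $N_0$ with the following property. Let $y_1,y_2,\dots\in[-1,1]$ be i.i.d.\ and centred, with variance at least $\sigma_0^2$. Let $v_1,\dots,v_N$, $N\ge N_0$, be finitely supported vectors with
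\[
|v_i\cdot v_j-\1_{\{i=j\}}|\le\delta,\qquad\|v_i\|_\infty\sqrt{\log N}\le\delta\qquad\text{for all }i,j.
\]
Then $\P\{\max_iv_i\cdot y\le(1-\eps)\sigma_0\sqrt{2\log N}\}\le N^{-Q}$.
\end{lemma}

\begin{proof}
All $o(1)$ terms refer to $\delta\to0$, $N\to\infty$, and are uniform in the other data. Let $\bar\sigma^2$ be the variance of $y_1$, and put $b=(1-\eps/2)^2$ and $u=\bar\sigma\sqrt{2b\log N}$. Kolmogorov's bound and \eqref{bern} give, for $i\ne j$,
\[
\P\{v_i\cdot y\ge u\}\ge N^{-b-o(1)},\qquad\P\{(v_i+v_j)\cdot y\ge2u\}\le N^{-2b+o(1)}.
\]
Hence $W:=\#\{i:v_i\cdot y\ge u\}$ satisfies $\E W\ge N^{1-b-o(1)}\to\infty$ and $\E W^2\le N^{o(1)}(\E W)^2$. With $r=\lfloor\E W/2\rfloor$, the Paley-Zygmund inequality yields $\P\{W\ge r\}\ge N^{-o(1)}$.

Let $F(y)$ be the average of the $r$ largest of the numbers $v_i\cdot y$. It is a maximum of linear forms with squared norms at most $\Lambda^2:=(1+\delta)/r+\delta=o(1)$. So $F$ is convex and $\Lambda$-Lipschitz. Since $\P\{F\ge u\}\ge N^{-o(1)}$, Talagrand's inequality shows that the median of $F$ is at least $u-o(\sqrt{\log N})$. A second application gives
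\[
\P\big\{F\le(1-\eps)\bar\sigma\sqrt{2\log N}\big\}\le4\exp\Big(-\frac{\eps^2\sigma_0^2\log N}{64\Lambda^2}\Big)\le N^{-Q}.
\]
Finally, $\max_iv_i\cdot y\ge F(y)$.
\end{proof}

\subsection{Many nearly independent errors}

Fix an interval $I\subset[0,T)$ of positive length and $\sigma_0>0$, and put $\Omega_{I,\sigma_0}:=\{\inf_{t\in I}\sigma_t\ge\sigma_0\}$.

\begin{proposition}\label{lower}
Let $\eps\in(0,1)$ and $Q>0$, and let $\theta\ge2$ be an integer. There is $M_0$ such that the following holds for all $n,N\in\N$ for which $M:=(1+\rho(n))N$ lies in $[M_0,n^2]$. On $\Omega_{I,\sigma_0}$, outside an event of probability at most $M^{-Q}$, there is $n'\in\{n,\theta n,\dots,\theta^{N-1}n\}$ with
\begin{equation}\label{low}
\sqrt{n'}\,(D_{n'}+D_{\theta n'})\ge(1-\eps)\,\sigma_0\sqrt{2(1-1/\theta)\log M}.
\end{equation}
\end{proposition}

\begin{proof}
Here $C$ may depend on all the fixed data, but not on $n$ or $N$, and $M$ is taken large. For $0\le k<N$ let $n_k=\theta^kn$ and
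\[
w^k:=\sqrt{\frac{\theta n_k}{\theta-1}}\,\Big(\frac{\1_{[n_k]}}{n_k}-\frac{\1_{[n_{k+1}]}}{n_{k+1}}\Big),\qquad Y_k(t):=\sum_iw^k_if(X_i(t)).
\]
The vectors $w^k$ are orthonormal, their entries sum to zero, and $\|w^k\|_\infty\le n^{-1/2}$. As $Y_k(t)$ is the above square root times $\ip f{Z^{n_k}_t-Z^{n_{k+1}}_t}$, it suffices to find $k$ and $t\in I$ with $Y_k(t)\ge(1-\eps)\sigma_0\sqrt{2\log M}$. Put
\[
\eta:=M^{-\eps/16}\ge n^{-1/2},\qquad h:=\frac1{\eta\rho(n)},\qquad k_0:=\lceil\eta^{1/4}n\rceil .
\]

{\em Step 1: good windows.} A {\em window} is an interval $[s,s+\eta^3]\subset I$. Its {\em marked times} are the times $s,s+h,s+2h,\dots$ which lie in it. Their number is between $\eta^4(1+\rho(n))/2$ and $1+\rho(n)$. Call $s$ {\em good}, and call a marked time $t>s$ {\em good} if
\[
p_1(\Pi_{s,t})\le\eta\qquad\text{and}\qquad q_{k_0}(\Pi_{t-h,t})\le\eta^{1/8}.
\]
Apply Lemma~\ref{coal} with $k=k_0$ and $k'=\lceil\eta^{1/2}n\rceil$. We have $k'/k_0\le2\eta^{1/4}$ and $h\rho(k')\ge h\eta^{1/2}\rho(n)=\eta^{-1/2}$. So a marked time fails to be good with probability at most $C\eta^{1/8}$.

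Call the window {\em good} if at least half of its marked times are good. By Markov's inequality this fails with probability at most $C\eta^{1/8}$. Disjoint windows are good independently of each other. Choose $\lceil128(Q+2)/\eps\rceil$ disjoint windows in $I$. The probability that none of them is good is at most $CM^{-Q-2}$.

It now suffices to show, for one fixed window $[s,s+\eta^3]$, that the following has probability at most $CM^{-Q-1}$: the window is good, $\sigma_s\ge\sigma_0$, and $Y_k(t)<(1-\eps)\sigma_0\sqrt{2\log M}$ for all $k$ and all marked $t$.

Let $\mathcal A$ be the set of pairs $(t,k)$ with $t$ good and $0\le k<N$. For a good window,
\begin{equation}\label{card}
M^{1-\eps/4}/4\le|\mathcal A|\le M.
\end{equation}
Put $v_{t,k}:=A_{s,t}w^k$ and $y_l:=f(X_l(s))-\ip f{Z_s}$. Then
\begin{equation}\label{split}
Y_k(t)=v_{t,k}\cdot y+\sum_iw^k_i\varphi_i,\qquad\varphi_i:=f(X_i(t))-f(X_{A_{s,t}(i)}(s)).
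\end{equation}

{\em Step 2: the vectors are nearly orthonormal.} We claim that, outside an event of probability $CM^2\exp(-\eta^{-1/20})$, for all $(t,k),(t',k')\in\mathcal A$,
\begin{equation}\label{orth}
\|v_{t,k}\|_\infty\le\eta^{1/4},\qquad\big|v_{t,k}\cdot v_{t',k'}-\1_{\{(t,k)=(t',k')\}}\big|\le C\eta^{1/16}.
\end{equation}
There are at most $M^2$ choices of marked times $t\le t'$ and indices $k,k'$, so we fix one. In each use of Lemma~\ref{JL} below we condition on the ranked frequencies of the partition concerned, and we apply the lemma on the event that they satisfy its hypothesis.

The first bound in \eqref{orth} is Lemma~\ref{JL} for $\Pi_{s,t}$ and $w^k$. For the second, put $u:=A_{t,t'}w^{k'}$, so that $v_{t',k'}=A_{s,t}u$. If $t=t'$, then $u=w^{k'}$ and $w^k\cdot u=\1_{\{k=k'\}}$.

Let $t<t'$. The partition $\Pi_{t,t'}$ is finer than $\Pi_{s,t'}$ and coarser than $\Pi_{t'-h,t'}$. If $t'$ is good, it therefore has $p_1\le\eta$ and $q_{k_0}\le\eta^{1/8}$. By Lemma~\ref{JL}, outside an exceptional event, $\|u\|_\infty\le\eta^{1/4}$ and $\|u\|\le2$, and the coordinates of $u$ which come from small blocks have squared norm at most $2\eta^{1/8}$. There are at most $k_0$ other non-zero coordinates. Hence
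\[
|w^k\cdot u|\le\|w^k\|_\infty\sqrt{k_0}\,\|u\|+\sqrt2\,\eta^{1/16}\le C\eta^{1/16}.
\]

In both cases $u$ depends only on the events in $(t,t']$, and so it is independent of $\Pi_{s,t}$. Condition on $u$ and apply Lemma~\ref{JL}, with $\eta^{1/4}$ in place of $\eta$, to $\Pi_{s,t}$ and the two vectors $(w^k\pm u)/3$. Polarisation gives
\[
|A_{s,t}w^k\cdot A_{s,t}u-w^k\cdot u|\le C\eta^{1/16},
\]
except with probability $2\exp(-\eta^{-1/20})$. This proves the claim.

{\em Step 3: the linear forms.} The set $\mathcal A$ and the vectors $v_{t,k}$ depend only on the events after time $s$. Given these events and $Z_s$, the $y_l$ are i.i.d.\ and centred, with variance $\sigma_s^2$. Suppose that $\sigma_s\ge\sigma_0$ and that \eqref{card} and \eqref{orth} hold. Lemma~\ref{sud}, with $\eps/2$ and $2Q+2$, shows that, except with conditional probability $M^{-Q-1}$,
\begin{equation}\label{big}
\max_{(t,k)\in\mathcal A}v_{t,k}\cdot y\ge(1-\eps/2)\,\sigma_0\sqrt{2\log|\mathcal A|}\ge(1-3\eps/4)\,\sigma_0\sqrt{2\log M}.
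\end{equation}

{\em Step 4: mutation is negligible.} Fix a marked time $t$. By Lemma~\ref{exch} b), the $\varphi_i$ in \eqref{split} are exchangeable. Given their de Finetti measure they are i.i.d., with variance at most $V:=\lim_mm^{-1}\sum_{i\le m}|\varphi_i|$.

Condition on the events and on $X(s)$, and suppose that $p_1(\Pi_{s,t})\le\eta$. Then each $|\varphi_i|$ has mean at most $K\eta^{3\beta}$, and the sums $\sum_{i\in\bl\cap[m]}|\varphi_i|$ for different blocks $\bl$ of $\Pi_{s,t}$ are independent. For large $m$ each of these sums is at most $2\eta m$. Using $e^z\le1+2z$ on $[0,1]$ and Fatou's lemma, we see that $\exp(V/2\eta)$ has conditional expectation at most $\exp(K\eta^{3\beta-1})$. Thus
\[
\P\big\{p_1(\Pi_{s,t})\le\eta,\ V>2K\eta^{3\beta}+\eta^{1/2}\big\}\le\exp(-\eta^{-1/2}/2).
\]
Next condition on the de Finetti measure instead, recall that $\sum_iw^k_i=0$, and apply \eqref{bern} with $x=(Q+2)\log M$. This gives $|\sum_iw_i^k\varphi_i|\le\sqrt{2Vx}+\eta x$, except with probability $2M^{-Q-2}$.

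Since $\eta$ is a negative power of $M$, a union bound shows that the last sum in \eqref{split} is at most $1$ in absolute value for all $(t,k)\in\mathcal A$, except with probability $CM^{-Q-1}$. Together with \eqref{big}, this completes the proof.
\end{proof}

\section{The exact rate: Proof of Theorem~\ref{main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $d_n:=\sqrt{n/(2L_n)}\,D_n$. For fixed $\theta$, the differences $\ell_{\theta n}-\ell_n$ and $L_{\theta n}-L_n$ are bounded.

{\em Upper bounds.} Proposition~\ref{upper} with $i=0$ and $j=n$ gives $\limsup d_n\le\sigma$ almost surely. In particular, almost surely,
\begin{equation}\label{theta}
\sqrt n\,D_{\theta n}\le\theta^{-1/2}\sqrt{2L_n}\qquad\text{for all large }n.
\end{equation}
Choose a deterministic sequence of $n$ along which $\ell_n/L_n\to\lambda$. Taking $x=\ell_n+\eps L_n$ in Proposition~\ref{upper} shows that
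\begin{equation}\label{subseq}
(d_n-\sqrt\lambda\,\sigma)_+\to0\quad\text{in probability along this sequence.}
\end{equation}
Hence $\liminf d_n\le\sqrt\lambda\,\sigma$ almost surely. If $\rho$ is unbounded, the choice $x=(1+\eps)\ell_n$ gives the upper bound in b). If $\rho$ is bounded, tightness follows from Theorem~\ref{conc}.

{\em Reduction for the lower bounds.} By right-continuity, whenever $0<\sigma_0<\sigma$, the event $\Omega_{I,\sigma_0}$ occurs for some interval $I\subset[0,T)$ with rational endpoints. It is therefore enough to prove the lower bounds on $\Omega_{I,\sigma_0}$, with $\sigma_0$ in place of $\sigma$, for each of the countably many rational choices of $I$ and $\sigma_0$.

{\em The upper limit.} Use Proposition~\ref{lower} with $Q=2$, $n=\theta^k$ and $N=\lfloor\eps k/2\rfloor$. Then $\log M=L_n+O(1)$, $M\le n^2$ for large $k$, and the exceptional probabilities are summable in $k$.

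There are infinitely many $k$ with $L_{\theta^{k+N}}\le(1+\eps)L_{\theta^k}$. Otherwise, iterate the map $k\mapsto k+\lfloor\eps k/2\rfloor$ from a large starting value. Each step multiplies $k$ by at most $1+\eps/2$ and $L_{\theta^k}$ by at least $1+\eps$. This contradicts $L_{\theta^k}=O(k)$.

For these $k$, the integer $n'$ in \eqref{low} satisfies $L_{n'}\le(1+\eps)L_n$. By \eqref{theta}, almost surely on $\Omega_{I,\sigma_0}$,
\[
\limsup_{n\to\infty} d_n\ge(1-\eps)\,\sigma_0\sqrt{\frac{1-1/\theta}{1+\eps}}-\theta^{-1/2}.
\]
Let $\eps\to0$ and $\theta\to\infty$.

{\em The lower limit.} We may assume $\lambda>0$, so that $\ell_n\ge(\lambda/2)\log\log n$ for large $n$. Use Proposition~\ref{lower} with $N=1$ and $Q=4/\lambda$. The exceptional probability is at most $(\log n)^{-2}$, which is summable along $n_k=\lceil(1+\eps)^k\rceil$. By \eqref{low} and \eqref{theta}, almost surely on $\Omega_{I,\sigma_0}$,
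\[
\liminf_{k\to\infty}d_{n_k}\ge(1-\eps)\,\sigma_0\sqrt{\lambda(1-1/\theta)}-\theta^{-1/2}.
\]
For $n_k\le n<n_{k+1}$ and large $k$, the last assertion of Proposition~\ref{upper} gives
\[
nD_n\ge n_kD_{n_k}-\big(\sqrt{n-n_k}+\eps\sqrt n\big)\sqrt{2L_n}.
\]
Hence $\liminf_nd_n\ge(1+\eps)^{-1/2}\liminf_kd_{n_k}-\sqrt\eps-\eps$. Again let $\eps\to0$ and $\theta\to\infty$.

{\em Intermediate limit points.} We have $|(n+1)D_{n+1}-nD_n|\le1$ and $L_{n+1}/L_n\to1$, and $d_n$ is almost surely bounded. So $d_{n+1}-d_n\to0$, and the limit points form an interval. This proves a).

{\em The lower bound in b).} Let $\rho$ be unbounded, and use Proposition~\ref{lower} with $N=1$, so that $\log M=\ell_n\to\infty$. By the upper bound in b), $\sqrt n\,D_{\theta n}\le\theta^{-1/2}\sqrt{2\ell_n}$ with probability tending to one. Thus, on $\Omega_{I,\sigma_0}$ and outside an event of probability tending to zero,
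\[
\sqrt{n/(2\ell_n)}\,D_n\ge(1-\eps)\,\sigma_0\sqrt{1-1/\theta}-\theta^{-1/2}.
\]
As $\eps$ and $\theta$ are arbitrary, b) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{metric}]
Let $d^{(N)}$ be the sum of the first $N$ terms of $d$. Then $\sup_{t<T}d^{(N)}(Z^n_t,Z_t)$ is the maximum of $D_n(g)$ over the finitely many functions $g=\sum_{k\le N}\pm2^{-k}f_k$. Each of them is admissible after adding a constant. So the assertions about the upper limit, the lower limit and convergence in probability hold for $d^{(N)}$. For the lower limit we use that the sequence in \eqref{subseq} does not depend on the function.

Apply Theorem~\ref{conc} to $f_k$ with $x+k$ in place of $x$. With probability at least $1-C(1+T+T\rho(n))e^{-x}$,
\[
\sup_{j\ge n}\sum_{k>N}2^{-k}D_j(f_k)\le C\sqrt{x/n}\,\sum_{k>N}2^{-k}\sqrt{1+k}.
\]
Take $x=2L_n$ along powers of $2$ for a), and $x=2\ell_n$ or $x$ constant for b). In each case the normalised contribution of the terms $k>N$ vanishes as $N\to\infty$. Moreover, truncating $g=\sum_k\pm2^{-k}f_k$ changes $\sigma(g)$ by at most $2^{-N}$. The limit points form an interval for the same reason as before.
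\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Coalescents with a Kingman component}

If $a>0$, then $an\le\rho(n)\le n\,\Xi(\Delta)$, so $L_n\sim\log n$ and $\lambda=1$. For the classical Fleming-Viot process, and for the bottleneck model of \cite[Section~6.1]{BBMST}, we obtain
\[
\lim_{n\to\infty}\sqrt{\frac n{\log n}}\,D_n(f)=\sqrt2\,\sigma(f)\qquad\text{almost surely}.
\]
In the case of two types, let $Y^n$ and $Y$ be the frequencies of one type under $Z^n$ and $Z$. The statement then reads
\[
\lim_{n\to\infty}\sqrt{\frac n{\log n}}\,\sup_{t<T}|Y^n_t-Y_t|=\sup_{t<T}\sqrt{2Y_t(1-Y_t)}.
\]

\subsection{The Beta coalescents}

Let $\Xi$ be the law of $(\zeta_1,0,0,\dots)$, where $\zeta_1$ has the Beta$(2-\alpha,\alpha)$ distribution and $0<\alpha<2$. Then $\rho(n)$ is of order $n^{\alpha-1}$ for $\alpha>1$, equals $1+\log n$ for $\alpha=1$, and is bounded for $\alpha<1$. Theorem~\ref{main} gives the following.
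\[
\begin{array}{c|c|c|c}
&\text{normalised error}&\text{a.s.\ limit points}&\text{limit in probability}\\ \hline
1<\alpha<2&\sqrt{n/\log n}\;D_n&\sqrt{2(\alpha-1)}\,\sigma&\sqrt{2(\alpha-1)}\,\sigma\\
\alpha=1&\sqrt{n/\log\log n}\;D_n&[\sqrt2\,\sigma,\,2\sigma]&\sqrt2\,\sigma\\
0<\alpha<1&\sqrt{n/\log\log n}\;D_n&[0,\,\sqrt2\,\sigma]&0
\end{array}
\]
For the Bolthausen-Sznitman coalescent, $\alpha=1$, the two terms of $L_n$ are asymptotically equal. The upper limit is then $\sqrt2$ times the limit in probability.

\subsection{Simultaneous collisions}

The Poisson-Dirichlet coalescent of \cite[Section~6.2]{BBMST} has $\rho(n)\le1$. It follows the last line of the table, and $\sqrt n\,D_n$ is tight.

Finally, let $\Xi$ put mass $k^{-2}$ on the point $(1/k,\dots,1/k,0,\dots)$ with $k$ non-zero entries, for each $k\ge1$. Here $\int|\zeta|^2\,\Xi(d\zeta)/(\zeta,\zeta)=\sum_k1/k=\infty$, and in every time interval the whole population is replaced infinitely often. Since
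\[
\rho(n)=\sum_{k\ge1}\frac1k\min(1,n/k)\sim\log n,
\]
the rates are those of the Bolthausen-Sznitman coalescent.

\begin{thebibliography}{99}
\bibitem{BBMST} M.~Birkner, J.~Blath, M.~M\"ohle, M.~Steinr\"ucken and J.~Tams. A modified lookdown construction for the Xi-Fleming-Viot process with mutation and populations with recurrent bottlenecks. {\em ALEA} 6 (2009), 25--61. arXiv:0808.0412.
\bibitem{BS78} S.~A.~Book and T.~R.~Shore. On large intervals in the Cs\"org\H o-R\'ev\'esz theorem on increments of a Wiener process. {\em Z.\ Wahrsch.\ Verw.\ Gebiete} 46 (1978), 1--11.
\bibitem{CR79} M.~Cs\"org\H o and P.~R\'ev\'esz. How big are the increments of a Wiener process? {\em Ann.\ Probab.} 7 (1979), 731--737.
\bibitem{DK96} P.~Donnelly and T.~G.~Kurtz. A countable representation of the Fleming-Viot measure-valued diffusion. {\em Ann.\ Probab.} 24 (1996), 698--742.
\bibitem{DK99} P.~Donnelly and T.~G.~Kurtz. Particle representations for measure-valued population models. {\em Ann.\ Probab.} 27 (1999), 166--205.
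\bibitem{F75} D.~A.~Freedman. On tail probabilities for martingales. {\em Ann.\ Probab.} 3 (1975), 100--118.
\bibitem{F90} A.~M.~Frieze. On the independence number of random graphs. {\em Discrete Math.} 81 (1990), 171--175.
\bibitem{GOS} A.~Gonz\'alez Casanova, A.~Offenstadt and A.~Siri-J\'egousse. Moment duality and propagation of exchangeability. arXiv:2606.28174 (2026).
\bibitem{G18} S.~Gufler. Pathwise construction of tree-valued Fleming-Viot processes. {\em Electron.\ J.\ Probab.} 23 (2018), no.~42, 1--58.
\bibitem{H63} W.~Hoeffding. Probability inequalities for sums of bounded random variables. {\em J.\ Amer.\ Statist.\ Assoc.} 58 (1963), 13--30.
\bibitem{JP83} K.~Joag-Dev and F.~Proschan. Negative association of random variables, with applications. {\em Ann.\ Statist.} 11 (1983), 286--295.
\bibitem{LT91} M.~Ledoux and M.~Talagrand. {\em Probability in Banach Spaces.} Springer, 1991.
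\bibitem{MS01} M.~M\"ohle and S.~Sagitov. A classification of coalescent processes for haploid exchangeable population models. {\em Ann.\ Probab.} 29 (2001), 1547--1562.
\bibitem{S00} J.~Schweinsberg. Coalescents with simultaneous multiple collisions. {\em Electron.\ J.\ Probab.} 5 (2000), no.~12, 1--50.
\bibitem{T96} M.~Talagrand. A new look at independence. {\em Ann.\ Probab.} 24 (1996), 1--34.
\bibitem{W09} K.~Weinberger, A.~Dasgupta, J.~Langford, A.~Smola and J.~Attenberg. Feature hashing for large scale multitask learning. {\em Proc.\ 26th ICML} (2009), 1113--1120.
\end{thebibliography}

\end{document}
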